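\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wconv}{\overset{w}{\longrightarrow}}
\newcommand{\var}[2]{\lVert #1\rVert_{#2\text{-var}}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

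\title{Deterministic homogenisation under summable decay of multiple correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the slow variable of a fast-slow system
\[ x_{k+1}=x_k+n^{-1}a_n(x_k,y_k)+n^{-1/2}b_n(x_k,y_k),\qquad y_{k+1}=T_ny_k \]
converges to a diffusion whenever products of H\"older observables of the fast dynamics decorrelate at a summable rate. Fleming-V\'azquez obtained this conclusion from a functional correlation bound, which concerns all separately H\"older functions, with rate $k^{-\gamma}$, $\gamma>1$. We show that summability is the exact threshold for both kinds of bound. For $x\in\R^d$, $d\ge2$, we need $b_n$ to be $C^\alpha$ in $x$ with $\alpha>1+d/2$, and this exponent is optimal up to an additive constant. Under a functional correlation bound with summable rate, $C^2$ suffices in every dimension.
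\end{abstract}

\section{Introduction}
Let $T$ be a measurable map of a metric space $(M,d_M)$ and let $\mu$ be a $T$-invariant Borel probability measure. We study the fast-slow system
\begin{equation}\label{eq:fs}
x^{(n)}_{k+1}=x^{(n)}_k+n^{-1}a(x^{(n)}_k,y_k)+n^{-1/2}b(x^{(n)}_k,y_k),\qquad y_{k+1}=Ty_k,
\end{equation}
in which $x_0^{(n)}=\xi\in\R^d$ is given, $y_0$ has law $\mu$, and $b(x,\cdot)$ has mean zero for each $x$. \emph{Deterministic homogenisation} is the statement that $X_n(t)=x^{(n)}_{[nt]}$ converges in law to a diffusion.

The rough path method of Kelly \& Melbourne~\cite{KM16,KM17}, as refined by Chevyrev et al.~\cite{CFKMZ}, derives homogenisation from two properties of $T$. One is an iterated weak invariance principle (WIP). The other is a bound on Birkhoff sums in $L^{2q}$ and on iterated sums in $L^q$, for some $q>1$. See~\cite{KKM,F22} for nonuniformly hyperbolic maps, and~\cite{GM} for the iterated WIP under a Gordin criterion. Fleming-V\'azquez~\cite{FV} showed that both properties follow from one correlation estimate, of a kind introduced by Lepp\"anen~\cite{Lep}: the Functional Correlation Bound with rate $k^{-\gamma}$, $\gamma>1$. Later work on rates in the WIP~\cite{F25,FW} uses the same hypothesis.

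This leaves two questions. First, the series that define the limiting coefficients converge as soon as the rate is summable. Is summability enough? Second, the proof of the central limit theorem in~\cite[Chap.~7]{CM} only needs correlation bounds for products of observables, whereas iterated sums lead to functions that are not products, as remarked in~\cite[Sect.~2.2]{FV}. Are products enough for homogenisation? We show that both weakenings can be made at once.

Fix $\eta\in(0,1]$. We write $[u]_\eta$ for the $\eta$-H\"older seminorm of a function $u$ on $M$, and $\|u\|_\eta=|u|_\infty+[u]_\eta$. For $G\colon M^q\to\R$, let $[G]_{\eta,i}$ be the supremum, over the other variables, of the seminorm of $G$ in its $i$th variable. A \emph{rate} is a nonincreasing sequence $\rho(k)\ge0$, $k\ge1$.

\begin{defn}\label{def:bounds}
In the following, $1\le p<q$ and $0\le k_0<\dots<k_{q-1}$ are arbitrary integers. The map $T$ satisfies the \emph{Multiple Correlation Bound} with rate $\rho$ if
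\begin{multline}\label{eq:mcb}
\bigg|\int\prod_{i<q}u_i\circ T^{k_i}\,d\mu-\int\prod_{i<p}u_i\circ T^{k_i}\,d\mu\int\prod_{p\le i<q}u_i\circ T^{k_i}\,d\mu\bigg|\\
\le\rho(k_p-k_{p-1})\Big(1+\sum_{i<q}[u_i]_\eta\Big)
\end{multline}
for all $\eta$-H\"older $u_0,\dots,u_{q-1}\colon M\to\mathbb C$ with $|u_i|_\infty\le1$. It satisfies the \emph{Functional Correlation Bound} with rate $\rho$ if
\begin{align*}
&\bigg|\int G(T^{k_0}y,\dots,T^{k_{q-1}}y)\,d\mu(y)\\
&\qquad-\iint G(T^{k_0}y,\dots,T^{k_{p-1}}y,T^{k_p}y',\dots,T^{k_{q-1}}y')\,d\mu(y)\,d\mu(y')\bigg|\\
&\hspace{6cm}\le\rho(k_p-k_{p-1})\Big(|G|_\infty+\sum_{i<q}[G]_{\eta,i}\Big)
\end{align*}
for all bounded, measurable $G\colon M^q\to\R$ with $\sum_i[G]_{\eta,i}<\infty$.
\end{defn}

The hypothesis of~\cite{FV} gives the Functional Correlation Bound with $\rho(k)=Ck^{-\gamma}$. The Functional Correlation Bound implies the Multiple Correlation Bound with the same rate: take $G=\operatorname{Re}\big(z\prod_iu_i(y_i)\big)$ for a suitable $z$ with $|z|=1$. Condition~\eqref{eq:mcb} is also close to the $\eta$-weak dependence used for time series, under which~\cite{DW} proves the ordinary WIP for rates $k^{-\gamma}$ with $\gamma>4$.

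Let $C^\alpha$ denote the usual Banach space of bounded vector fields on $\R^d$ with bounded continuous derivatives up to order $[\alpha]$, the last being $(\alpha-[\alpha])$-H\"older if $\alpha\notin\N$. Let $\mathcal C^{\alpha,\eta}$ be the Banach space of $b\colon\R^d\times M\to\R^d$ such that $y\mapsto b(\cdot,y)$ is bounded and $\eta$-H\"older with values in $C^\alpha$. Writing $D$ for the derivative in $x$, put
\begin{equation}\label{eq:coeffs}
\begin{split}
\tilde a(x)&=\int a(x,y)\,d\mu(y)+\sum_{k\ge1}\int Db(x,T^ky)\,b(x,y)\,d\mu(y),\\
\Sigma(x)&=\int b(x,y)\otimes b(x,y)\,d\mu(y)\\
&\qquad+\sum_{k\ge1}\int\big\{b(x,y)\otimes b(x,T^ky)+b(x,T^ky)\otimes b(x,y)\big\}\,d\mu(y).
\end{split}
\end{equation}

\begin{theorem}\label{thm:single}
Let $\sum_k\rho(k)<\infty$ and $\alpha\ge2$. Suppose that either
\begin{enumerate}
\item[\textup{(M)}] the Multiple Correlation Bound holds with rate $\rho$, and $\alpha>1+d/2$; or
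\item[\textup{(F)}] the Functional Correlation Bound holds with rate $\rho$.
\end{enumerate}
Let $a$ be bounded, measurable, and Lipschitz in $x$ uniformly in $y$, and let $b\in\mathcal C^{\alpha,\eta}$. Then $X_n\wconv X$ in $D([0,1],\R^d)$, where $X$ is the unique solution of the It\^o equation
\begin{equation}\label{eq:sde}
dX=\tilde a(X)\,dt+\Sigma(X)^{1/2}\,dB,\qquad X(0)=\xi,
\end{equation}
driven by a standard Brownian motion $B$.
\end{theorem}

In~\cite{FV}, the regularity required of $b$ is that of~\cite{CFKMZ} with $q=\gamma$, namely $\alpha>2+d/\gamma$. So case (F) already contains the single-map theorem of~\cite{FV}, with a weaker rate and less regularity. The condition on the rate cannot be weakened at all.

\begin{theorem}\label{thm:rate}
Let $\rho$ be any rate with $\sum_k\rho(k)=\infty$. There are a homeomorphism $T$ of a compact metric space and an ergodic invariant measure $\mu$ that satisfy the Functional Correlation Bound with rate $\rho$, and a mean zero $\eta$-H\"older observable $v$, such that $n^{-1/2}\sum_{k<n}v\circ T^k$ is not tight. Thus homogenisation fails for $d=1$, $a=0$, $b(x,y)=v(y)$.
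\end{theorem}

Hence either bound in Definition~\ref{def:bounds} guarantees homogenisation for smooth coefficients \emph{if and only if its rate is summable}. This is analogous to the central limit theorem for bounded strongly mixing sequences~\cite{Ibr,Bra}.

\subsection{Families of fast-slow systems}
As in~\cite{CFKMZ,KKM,FV}, we also allow $a$, $b$, $T$ and $\mu$ in~\eqref{eq:fs} to be replaced by $a_n$, $b_n$, $T_n$ and $\mu_n$, where $n\in\N\cup\{\infty\}$ and $\mu_n$ is $T_n$-invariant. We make the following assumptions.
\begin{enumerate}[label=(H\arabic*)]
\item The $a_n$ are measurable, uniformly bounded, and Lipschitz in $x$ uniformly in $y$ and $n$. For each $x$, the function $a_\infty(x,\cdot)$ is uniformly continuous and $a_n(x,\cdot)\to a_\infty(x,\cdot)$ uniformly.
\item The $b_n$ are bounded in $\mathcal C^{\alpha,\eta}$. For each $x$, $\int b_n(x,y)\,d\mu_n(y)=0$ and $b_n(x,\cdot)\to b_\infty(x,\cdot)$ uniformly.
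\item $\int v\,w\circ T_n^k\,d\mu_n\to\int v\,w\circ T_\infty^k\,d\mu_\infty$ whenever $k\ge0$ and $\|v\|_\eta,\|w\|_\eta<\infty$.
\end{enumerate}
Condition (H3) is taken from~\cite{FV}. Our main result extends the main theorem of that paper.

\begin{theorem}\label{thm:family}
Let $\sum_k\rho(k)<\infty$ and $\alpha\ge2$, and assume \textup{(H1)--(H3)}. Suppose that \textup{(M)} holds for every $T_n$, or that \textup{(F)} holds for every $T_n$. Then $X_n\wconv X$ in $D([0,1],\R^d)$, where $X$ solves~\eqref{eq:sde} with the coefficients~\eqref{eq:coeffs} formed from $a_\infty$, $b_\infty$, $T_\infty$ and $\mu_\infty$.
\end{theorem}

For example, the families of intermittent Baker's maps and of forced dispersing billiards in~\cite[Sect.~4]{FV} satisfy (F) and (H3), so for them $\alpha=2$ suffices in every dimension. In case (M), by contrast, the dependence on $d$ is unavoidable.

\begin{theorem}\label{thm:dim}
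Let $\eta=1$, $\gamma>1$ and $2\le\alpha<\frac{d-1}{2\gamma}-2$. There is a family on a compact metric space that satisfies \textup{(H1)--(H3)} and the Multiple Correlation Bound with rate $Ck^{-\gamma}$, with $C$ independent of $n$, for which $X_n(1)$ is not tight.
\end{theorem}

Taking $\gamma$ close to $1$, we see that case (M) of Theorem~\ref{thm:family} is false for $2\le\alpha<(d-5)/2$. Thus the coefficient $1/2$ of $d$ is optimal. We do not know the best additive constant.

The moment bounds needed in~\cite{CFKMZ} are not available under our hypotheses. Instead we bound the $p$-variation of Birkhoff sums and iterated sums directly. The main observation is that both are controlled by the joint tails of the two halves of each dyadic block, and that these tails can be estimated using products alone. Comparing adjacent increments is an idea of Chentsov and Billingsley~\cite[Sect.~10]{Bil}. In case (F) we also use Cantor-like blocks, following Merlev\`ede, Peligrad \& Rio~\cite{MPR}. To pass to the slow variable we adapt two ideas of Davie~\cite{Dav}: a discrete remainder estimate, and the use of H\"older continuity of a stochastic flow in place of deterministic stability (see also~\cite{Sha}).

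Section~\ref{sec:var} contains the variation bounds. In Section~\ref{sec:main} we prove the iterated WIP and then Theorems~\ref{thm:single} and~\ref{thm:family}. The examples for Theorems~\ref{thm:rate} and~\ref{thm:dim} are in Section~\ref{sec:ex}.

\medskip
\textbf{Notation:} We write $A\ll B$ or $A=O(B)$ for $|A|\le CB$. The letter $c$ denotes small positive constants. Vectors and matrices, finite or infinite, carry the supremum norm $|\cdot|$, and $(z\otimes z')^{ij}=z^iz'^j$. An \emph{interval} $I=[s,t)$ is a set of consecutive integers, and $|I|$ is its cardinality. Let $\D=\{1,2,4,\dots\}$. A \emph{dyadic} interval has the form $[jl,(j+1)l)$ with $l\in\D$ and $j\ge0$. The left and right halves $J^-,J^+$ of a dyadic interval $J$ are called \emph{siblings}. Weak convergence in $D([0,1],\R^d)$ refers to the Skorohod topology; as all our limits are continuous, it also holds in the uniform topology.

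\section{Variation bounds}\label{sec:var}
Fix a summable rate $\rho$ and a number $\sigma$. Throughout this section we are in one of two cases:
\begin{enumerate}
\item[(M)] $T$ satisfies the Multiple Correlation Bound with rate $\rho$, and $\frac12<\sigma<1$;
\item[(F)] $T$ satisfies the Functional Correlation Bound with rate $\rho$, and $0<\sigma<1$.
\end{enumerate}
Let $v=(v^i)_{i\ge1}$ be a sequence of real, mean zero observables with $\|v^i\|_\eta\le i^{-\sigma}$. We call such a sequence \emph{admissible}. For a finite set $A$ of times, and for $s\le t$, define
\[ S_A=\sum_{k\in A}v\circ T^k,\qquad S_{s,t}=S_{[s,t)},\qquad \bbS_{s,t}=\sum_{s\le k<k'<t}v\circ T^k\otimes v\circ T^{k'}. \]
Note that $|S_A|\le|A|$. For a function $F$ of the subintervals of $[0,n)$, let
\[ \var{F}{p}=\sup\Big(\sum_j|F(s_j,t_j)|^p\Big)^{1/p}, \]
the supremum being over families of disjoint intervals $[s_j,t_j)\subset[0,n)$. All constants in this section, and all thresholds $n_0(K)$, are independent of $T$, $\mu$ and $v$.

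\begin{theorem}\label{thm:var}
Let $H(s,t)=|S_{s,t}|+|\bbS_{s,t}|^{1/2}$ for $0\le s\le t\le n$.
\begin{enumerate}
\item For each $p\in(2,4)$ we have $\E\var{H}{p}\ll\sqrt n$.
\item There is $c>0$ such that $\E\max_{t-s\le n/K}H(s,t)\ll K^{-c}\sqrt n$ for all $K\ge2$ and $n\ge n_0(K)$.
\end{enumerate}
\end{theorem}

\subsection{Preliminaries}
Let $\beta=1/\sigma$ in case (M) and $\beta=3/2$ in case (F), so that $1<\beta<2$. Fix $\beta<\beta_1<\beta_2<2$, and then $\kappa\in(0,\frac18)$ so small that
\begin{equation}\label{eq:kappa}
\beta(1-\kappa)\ge1+\kappa,\qquad\beta_1(1+\kappa)\le\beta_2,\qquad\frac1{\beta_1}+\frac1{2+\kappa}>1.
\end{equation}
We replace $\rho(k)$ by the larger rate $\max_{j\le k}(j/k)^{1+\kappa}\rho(j)$. This is at most $2k^{-1-\kappa}\sum_{j\le k}j^\kappa\rho(j)$, so it is still summable. Writing $\eps(k)=k\rho(k)$, we now have
\begin{equation}\label{eq:reg}
\rho(l)\le(m/l)^{1+\kappa}\rho(m)\ \text{ for }l\le m,\qquad \lim_{k\to\infty}\eps(k)=0,\qquad\sum_{l\in\D}\eps(l)<\infty.
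\end{equation}
In the rest of this section, sums over $l$ run over $\D$.

The bound~\eqref{eq:mcb} holds in both cases. For mean zero observables $w,w',w_k$ it gives
\begin{equation}\label{eq:pair}
|\E[w\,w'\circ T^k]|\le3\rho(k)\|w\|_\eta\|w'\|_\eta\quad(k\ge1),\qquad
\E\Big(\sum_{k\in A}w_k\circ T^k\Big)^2\ll|A|\max_k\|w_k\|_\eta^2.
\end{equation}
The next lemma is the only place in this section where the two cases are treated differently.

\begin{lemma}\label{lem:sep}
Let $\lambda,\lambda'>0$ and let $I,J$ be intervals.
\begin{enumerate}
\item $\mu(|S_I|>\lambda)\ll|I|\lambda^{-2}$.
\item If $\min J-\max I\ge g\ge1$, then
\[ \mu(|S_I|>\lambda,\ |S_J|>\lambda')\ll\frac{|I||J|}{(\lambda\lambda')^2}+\rho(g)\big\{(|I|/\lambda)^\beta+(|J|/\lambda')^\beta\big\}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\lambda<|I|$ and $\lambda'<|J|$.

\emph{Case (M).} By~\eqref{eq:pair}, $\sum_i\E(S_I^i)^2\ll|I|$, which proves (i). Let $N=(|I|/\lambda)^{1/\sigma}$, so that $|S_I^i|\le\lambda$ for $i>N$. Put
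\[ \Psi=\exp\Big(-\frac1{2\lambda^2}\sum_{i\le N}(S^i_I)^2\Big). \]
Then $1-\Psi\ge(1-e^{-1/2})\mathbf 1\{|S_I|>\lambda\}$ and $\E(1-\Psi)\ll|I|\lambda^{-2}$. Moreover, $\Psi$ is the average over a standard Gaussian vector $\zeta$ of
\[ \prod_{k\in I}u_\zeta\circ T^k,\qquad\text{where }u_\zeta=\exp\Big(\frac{\ii}{\lambda}\sum_{i\le N}\zeta_iv^i\Big). \]
The average of $|I|[u_\zeta]_\eta$ is at most $(|I|/\lambda)\sum_{i\le N}i^{-\sigma}\ll(|I|/\lambda)^\beta$. Define $\Psi'$ in the same way from $J$ and $\lambda'$. By~\eqref{eq:mcb}, $|\Cov(\Psi,\Psi')|$ is bounded by a constant times the last term in (ii). Estimating $\E[(1-\Psi)(1-\Psi')]$ now proves (ii).

\emph{Case (F).} Part (ii) follows from (i) by applying the Functional Correlation Bound to $\psi(|S_I|/\lambda)\psi(|S_J|/\lambda')$, where $\psi(r)=\min\{1,(2r-1)_+\}$. For (i), let $m=|I|$. It is enough to show that $\mu(|S_I|>3\lambda)\ll m\lambda^{-2}$ when $\lambda\ge\sqrt m$. Let $\ell=\lceil\lambda\rceil$, choose $h\ge1$ with $8^h\ell\ge m$, and put
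\[ \mathcal K=\{k\in\Z:\ (k\bmod 8^j\ell)\ge2^j\ell\ \text{ for }1\le j\le h\}. \]
This set has period $8^h\ell$ and density $\delta\ge1-\sum_{j\ge1}4^{-j}=\frac23$. Thus $\delta S_I$ is the average of $S_{I\cap(\mathcal K+u)}$ over $0\le u<8^h\ell$. The function $\phi(z)=(|z|-\lambda)_+$ is convex, and $\phi(\delta S_I)>\lambda$ when $|S_I|>3\lambda$. So it suffices to prove that $\E\phi(S_A)\ll m/\lambda$ for each set $A=I\cap(\mathcal K+u)$.

For $1\le j\le h$, call the intervals $u+[r8^j\ell,(r+1)8^j\ell)$, $r\in\Z$, the \emph{$j$-cells}. Let $I$ be the only $(h+1)$-cell. Each $(j+1)$-cell meets at most eight $j$-cells, and the parts of $A$ in distinct $j$-cells are at distance at least $2^j\ell$. Let $Z_j$ be a sum of independent copies of the vectors $S_{A\cap Q}$, one for each $j$-cell $Q$. Thus $Z_{h+1}$ has the law of $S_A$.

To pass from $Z_{j+1}$ to $Z_j$, we take each $(j+1)$-cell $Q$ in turn and split off its $j$-cells one at a time from the left. At each step we condition on the sum $z$ of the other, independent, summands. We then apply the Functional Correlation Bound to $G=\phi(z+\sum_kv(y_k))-\phi(z)$, where $k$ runs over what remains of $A\cap Q$. As $|G|_\infty+\sum_i[G]_{\eta,i}\le2|A\cap Q|$, we obtain
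\[ |\E\phi(S_A)-\E\phi(Z_1)|\le14m\sum_{j=1}^h\rho(2^j\ell)\ll m/\lambda. \]
Finally, $Z_1^i$ is a sum of independent mean zero variables, each bounded by $8\ell i^{-\sigma}$, with total variance $O(mi^{-2\sigma})$ by~\eqref{eq:pair}. Fix $r\ge2$ with $r\sigma>1$. By Rosenthal's inequality,
\[ \E|Z_1|^r\le\sum_i\E|Z_1^i|^r\ll m^{r/2}+m\ell^{r-2}\ll m\lambda^{r-2}. \]
Hence $\E\phi(Z_1)\le\lambda^{1-r}\E|Z_1|^r\ll m/\lambda$.
\end{proof}

Choose $\sigma'>0$ such that $\sigma-\sigma'$ still lies in the range allowed for $\sigma$. For $N\ge1$, the sequence $(N^{\sigma'}\mathbf 1\{i>N\}v^i)_i$ is admissible for the exponent $\sigma-\sigma'$. So Lemma~\ref{lem:sep}(i) gives
\begin{equation}\label{eq:tail}
\E\sup_{i>N}|S_I^i|\ll N^{-\sigma'}|I|^{1/2}.
\end{equation}

\subsection{The two halves of a dyadic interval}
We now remove the gap from Lemma~\ref{lem:sep}(ii).

\begin{lemma}\label{lem:adj}
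Let $J$ be dyadic with $|J|=2m$. Let $\lambda,\lambda'>0$ and $\theta=\min\{\lambda,\lambda'\}$. Then
\[ \mu(|S_{J^-}|>\lambda,\ |S_{J^+}|>\lambda')\ll m^2(\lambda\lambda')^{-2}+\rho(m)(m/\theta)^{\beta_1}. \]
\end{lemma}

\begin{proof}
We may assume that $\theta<m$. Starting from the midpoint of $J$, cut each half into pieces of lengths $1,1,2,4,\dots,m/2$ (a single piece if $m=1$). Give a piece of length $l$ the weight $w_l=c(l/m)^\kappa$, with $c$ so small that the weights in each half add up to at most $1$. On the event in question there are pieces $P\subset J^-$ and $P'\subset J^+$, of lengths $l$ and $l'$, with $|S_P|>\lambda w_l$ and $|S_{P'}|>\lambda'w_{l'}$. This forces $l>\theta w_l$ and $l'>\theta w_{l'}$, which leaves $O((1+\log(m/\theta))^2)$ possible pairs.

The pieces $P,P'$ are at distance at least $L=\max\{l,l'\}$. Apply Lemma~\ref{lem:sep}(ii) to each possible pair. Since $\sum_{l\le m}l/w_l^2\ll m$, the first terms add up to $O(m^2(\lambda\lambda')^{-2})$. By~\eqref{eq:kappa} and~\eqref{eq:reg}, each second term is at most a constant times
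\[ \rho(L)(m/\theta)^\beta(L/m)^{\beta(1-\kappa)}\le\rho(m)(m/\theta)^\beta. \]
The number of pairs is absorbed because $\beta_1>\beta$.
\end{proof}

For dyadic $J$ with $|J|\ge2$, let $D_J=\min\{|S_{J^-}|,|S_{J^+}|\}$. Given $n,l\in\D$ with $2\le l\le n$, let $\Theta_l$ be the maximum of $D_J$ over dyadic $J\subset[0,n)$ of length $l$. By Lemma~\ref{lem:adj},
\begin{equation}\label{eq:Theta}
\mu(\Theta_l>\theta)\ll nl\theta^{-4}+\frac nl\rho(l)(l/\theta)^{\beta_1}.
\end{equation}
We have $|S_J|\le\max_\pm|S_{J^\pm}|+D_J$. Passing repeatedly to the half with the larger sum, we see that each dyadic $I\subset[0,n)$ with $|I|\ge l_0\in\D$ contains a dyadic $I'$ with
\begin{equation}\label{eq:descent}
|I'|=l_0,\qquad|S_I|\le|S_{I'}|+\sum_{l_0<l\le|I|}\Theta_l.
\end{equation}

\begin{lemma}\label{lem:ui}
Let $m\in\D$ and $z\ge1$.
\begin{enumerate}
\item $\E\big(m^{-1}|S_{0,m}|^2-z^2\big)_+\ll z^{-2}+\sum_{l>z/2}\eps(l)$.
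\item Let $J$ be dyadic with $|J|=2m$, and let $Y_J=\max_\pm|S_{J^\pm}|$. Then
\[ \E\big[Y_JD_J\mathbf 1\{Y_J>z\sqrt m\}\big]\ll m\big(z^{-1}+\eps(m)\big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for all $\lambda>0$,
\begin{equation}\label{eq:fn}
\mu(|S_{0,m}|>\lambda)\ll m^2\lambda^{-4}+\sum_{\lambda/2<l\le m}\frac ml\rho(l)(l/\lambda)^{\beta_2}.
\end{equation}
This is trivial unless $2\le\lambda<m$. In that case, \eqref{eq:descent} with $n=m$ and $\lambda/4<l_0\le\lambda/2$ gives $|S_{0,m}|\le\lambda/2+\sum_{\lambda/2<l\le m}\Theta_l$. Put $\theta_l=c\lambda\{(l/m)^\kappa+(\lambda/l)^\kappa\}$, with $c$ so small that $\sum_{\lambda/2<l\le m}\theta_l\le\lambda/2$. By~\eqref{eq:Theta},
\[ \mu(\Theta_l>\theta_l)\ll m^2\lambda^{-4}(l/m)^{1-4\kappa}+\frac ml\rho(l)(l/\lambda)^{\beta_1(1+\kappa)}. \]
Summing over $l$ proves~\eqref{eq:fn}. To obtain (i), multiply~\eqref{eq:fn} by $2\lambda/m$ and integrate over $\lambda>z\sqrt m$, using $\int_0^{2l}\lambda^{1-\beta_2}\,d\lambda\ll l^{2-\beta_2}$.

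We turn to (ii). By Lemma~\ref{lem:sep}(i), the event $\{D_J\le\sqrt m\}$ contributes at most $\sqrt m\,\E[Y_J\mathbf 1\{Y_J>z\sqrt m\}]\ll m/z$. Its complement contributes at most
\begin{equation}\label{eq:dyadicsum}
4\sum\lambda\lambda'\mu(Y_J>\lambda,\ D_J>\lambda'),
\end{equation}
where the sum is over $\lambda,\lambda'\in\sqrt m\,\D$ with $\lambda'\le\lambda<m$ and $\lambda\ge z\sqrt m/2$. Write $u=m/\lambda$ and $u'=m/\lambda'$. By~\eqref{eq:reg}, the sum in~\eqref{eq:fn} is $O(\rho(m)u^{2+\kappa})$. Also $m^2\lambda^{-4}\le m^2(\lambda\lambda')^{-2}$. Taking the better of~\eqref{eq:fn} and Lemma~\ref{lem:adj}, we get
\[ \lambda\lambda'\mu(Y_J>\lambda,\ D_J>\lambda')\ll\frac{m^2}{\lambda\lambda'}+m\eps(m)\frac{\min\{u^{2+\kappa},(u')^{\beta_1}\}}{uu'}. \]
The first terms add up to $O(m/z)$. Bounding the minimum by a weighted geometric mean and using the last inequality in~\eqref{eq:kappa}, we see that it is at most $(uu')^{1-c}$. Since $u,u'>1$ run over geometric progressions, \eqref{eq:dyadicsum} is $O(m/z+m\eps(m))$.
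\end{proof}

\subsection{Birkhoff sums}
From now on let $n\in\D$. The maximal dyadic subintervals of $[s,t)\subset[0,n)$ partition it. They form two \emph{chains}, one on each side of the integer in $[s,t]$ that is divisible by the highest power of $2$. The members of a chain have distinct lengths, and the sibling of each member contains all the shorter members of that chain. Let $\Lambda(s,t)$ be the sum of $|S_I|$ over the members $I$ of both chains. Clearly $|S_{s,t}|\le\Lambda(s,t)$.

\begin{lemma}\label{lem:first}
For $p>2$ we have $\E\var{\Lambda}{p}\ll\sqrt n$. If $2\le K\in\D$ and $n\ge n_0(K)$, then $\E\max_{t-s\le n/K}\Lambda(s,t)\ll K^{-1/4}\sqrt n$.
\end{lemma}

\begin{proof}
Let $M_l(s,t)$ be the maximum of $|S_I|$ over dyadic $I\subset[s,t)$ of length $l$, or $0$ if there is no such $I$. We claim that for $l_0,l_1\in\D$ with $l_1\le n$,
\begin{equation}\label{eq:chain}
\Lambda(s,t)\le2\sum_{l\le l_0\text{ or }l\ge l_1}M_l(s,t)+10\,\Theta,\qquad\text{where }\Theta=\sum_{l_0<l\le l_1}\Theta_l.
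\end{equation}
This is clear if $l_0\ge l_1$. Otherwise it suffices to show that the members of one chain with $l_0\le|I|<l_1$ contribute at most $M_{l_0}(s,t)+5\Theta$. Consider only these members. Those with $|S_I|\le\Theta_{2|I|}$ contribute at most $\Theta$. Let $I$ be the longest of the others, if there is one. By~\eqref{eq:descent}, $|S_I|\le M_{l_0}(s,t)+\Theta$. Since $|S_I|>\Theta_{2|I|}$, the sibling $\hat I$ of $I$ satisfies $|S_{\hat I}|\le\Theta_{2|I|}\le\Theta$. If there are members shorter than $I$, bisect repeatedly to go from $\hat I$ down to the shortest one. Each of the others is a half discarded along the way. At each bisection,
\[ |S_{J^-}|+|S_{J^+}|\le|S_J|+2D_J. \]
So the members shorter than $I$ contribute at most $|S_{\hat I}|+2\Theta\le3\Theta$. This proves~\eqref{eq:chain}.

Let $\nu=2/\beta_1-1>0$. Integrating~\eqref{eq:Theta} gives
\begin{equation}\label{eq:ETheta}
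n^{-1/2}\E\Theta_l\ll(l/n)^{1/4}+\eps(l)^{1/\beta_1}(\sqrt n/l)^\nu.
\end{equation}
For $K\in\D$ with $K\le n$, let $\Lambda_K$ be the maximum of $\sum_j\Lambda(s_j,t_j)$ over families of at most $K$ disjoint intervals. Apply~\eqref{eq:chain} with $l_1=\max\{1,nK^{-4}\}$ and with $l_0$ the least element of $\D$ exceeding $K^{1/\nu}\sqrt n$. By~\eqref{eq:ETheta}, $K\,\E\Theta\ll\sqrt n$. Let $\lambda=\sqrt{n/K}$. As $M_l\le l$, the scales $l\le\lambda$ contribute $O(K\lambda)$ to $\Lambda_K$. There are $O(\log2K)$ other scales $l\le n$ in the first sum in~\eqref{eq:chain}. For each of them,
\[ \sum_jM_l(s_j,t_j)\le K\lambda+\sum_{I}(|S_I|-\lambda)_+, \]
where $I$ runs over the dyadic subintervals of $[0,n)$ of length $l$. The right-hand side does not depend on the family, and by Lemma~\ref{lem:sep}(i) its expectation is $O(K\lambda+n/\lambda)$. Therefore $\E\Lambda_K\ll\sqrt{Kn}\log2K$.

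In any disjoint family, the $K$th largest value of $\Lambda$ is at most $\Lambda_K/K$. Grouping the values with ranks in $[K,2K)$, we obtain
\[ \E\var{\Lambda}{p}\le\sum_{K\in\D,\,K\le n}K^{1/p-1}\E\Lambda_K\ll\sqrt n\sum_{K\in\D}K^{1/p-1/2}\log2K\ll\sqrt n. \]

If $t-s\le n/K$, then~\eqref{eq:chain} with $l_0=1$ and $l_1=2n/K$ gives $\Lambda(s,t)\le2+10\Theta$. Let $\delta>0$. We use $\Theta_l\le l$ for $l\le\delta\sqrt n$ and~\eqref{eq:ETheta} for larger $l$. This yields
\[ n^{-1/2}\E\Theta\ll\delta+K^{-1/4}+\delta^{-\nu}\sup_{l>\delta\sqrt n}\eps(l)^{1/\beta_1}. \]
Taking $\delta=K^{-1/4}$ and $n$ large proves the second assertion.
\end{proof}

\subsection{Iterated sums}
For dyadic $J$ of length $l\ge2$, put $A_J=S_{J^-}\otimes S_{J^+}$ and $e_l=l^{-1}\E A_J$. Let $B_l(s,t)$ be the sum of $A_J$ over dyadic $J\subset[s,t)$ of length $l$. Each pair $k<k'$ lies in $J^-\times J^+$ for exactly one dyadic $J$. If $k,k'\in[s,t)$ but $J\not\subset[s,t)$, then $k$ and $k'$ lie in different maximal dyadic subintervals of $[s,t)$. Hence
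\begin{equation}\label{eq:decomp}
\Big|\bbS_{s,t}-\sum_{l\ge2}B_l(s,t)\Big|\le\Lambda(s,t)^2.
\end{equation}
By~\eqref{eq:pair} and~\eqref{eq:reg}, $|e_l|\ll l^{-1}\sum_{k<l}k\rho(k)\ll\eps(l)$. Also $\sum_{2\le l\le m}e_l=m^{-1}\E\bbS_{0,m}$ for $m\in\D$. Letting $m\to\infty$ gives
\[ \sum_{l\ge2}e_l=E,\qquad\text{where }E=\sum_{k\ge1}\E[v\otimes v\circ T^k]. \]

\begin{lemma}\label{lem:second}
Let $r\in(1,2)$. There is $c>0$ such that:
\begin{enumerate}
\item $\E\var{B_l}{r}\ll n\{\eps(l)+(l/n)^c\}$ for $l\in\D$ with $2\le l\le n$;
\item $\E\max_{s<t\le n}\big|\sum_{2\le l\le n/K}B_l(s,t)-(t-s)E\big|\ll nK^{-c}$ for $K\in\D$ and $n\ge n_0(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=l/2$, $N=(n/l)^{(1-1/r)/4}$, $z=N^{\sigma'/2}$ and $L=z\sqrt m$. Fix $\chi\in C_c^\infty(\R)$ with $\chi(x)=x$ on $[-1,1]$ and $|\chi(x)|\le|x|$ everywhere. For $|J|=l$, define
\[ \tilde A_J^{ij}=L^2\chi(S^i_{J^-}/L)\,\chi(S^j_{J^+}/L)\,\mathbf 1\{i,j\le N\},\qquad Z_J=\tilde A_J-\E\tilde A_J. \]
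Then
\begin{equation}\label{eq:trunc}
|A_J-\tilde A_J|\le2Y_JD_J\mathbf 1\{Y_J>L\}+L\max_\pm\sup_{i>N}|S^i_{J^\pm}|.
\end{equation}
Since $zN^{-\sigma'}=z^{-1}$, Lemma~\ref{lem:ui}(ii) and~\eqref{eq:tail} give
\begin{equation}\label{eq:trunc2}
\E|A_J-le_l-Z_J|\ll l\{\eps(l)+z^{-1}\}.
\end{equation}
Let $\tilde B_l$ be defined like $B_l$, with $Z_J$ in place of $A_J$. Summing~\eqref{eq:trunc2} over $J$ shows that $\E\var{B_l-\tilde B_l}{1}\ll n\{\eps(l)+z^{-1}\}$.

Fix $i,j\le N$. Write $\chi(x)=\int e^{\ii tx}\hat\chi(t)\,dt$, where $\int(1+|t|)|\hat\chi(t)|\,dt<\infty$. This expresses $\tilde A_J^{ij}$ as an integral of products of the kind in~\eqref{eq:mcb}. So if $h\ge1$ dyadic intervals of length $l$ lie between $J$ and $J'$, then
\[ |\E[Z_J^{ij}Z_{J'}^{ij}]|\ll L^4\rho(hl)(1+m/L)\ll L^4\,l\rho(hl). \]
Now $\sum_{h\ge1}l\rho(hl)\le\sum_k\rho(k)$ and $|Z_J|\ll L^2$. Hence a sum of $k$ consecutive terms $Z_J^{ij}$ has $L^2(\mu)$-norm $O(L^2k^{1/2})$. Any run of consecutive $J$'s splits into dyadic runs, at most two of each size $k\in\D$, and there are $n/(lk)$ dyadic runs of size $k$ in $[0,n)$. By the inequalities of Minkowski and Jensen,
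\[ \E\var{\tilde B_l^{ij}}{r}\ll\sum_{k\in\D}\Big(\frac n{lk}\Big)^{1/r}L^2k^{1/2}\ll z^2l(n/l)^{1/r}=nz^2N^{-4}. \]
Summing over $i,j\le N$ and using $z^2\le N$ gives $\E\var{\tilde B_l}{r}\ll n/N$. This proves (i).

For (ii), first fix $l$. When $n$ is large we have $L\ge m$, so the first term in~\eqref{eq:trunc} vanishes and~\eqref{eq:trunc2} holds without $\eps(l)$. The number of dyadic $J\subset[s,t)$ of length $l$ differs from $(t-s)/l$ by at most $2$. Therefore
\[ \E\max_{s<t\le n}|B_l(s,t)-(t-s)e_l|\ll n/z+n/N+l=o(n). \]
Use this for $l\le l_0$. For $l>l_0$ use (i) and $|e_l|\ll\eps(l)$. Then the left-hand side of (ii) is at most a constant times $n\{K^{-c}+\sum_{l>l_0}\eps(l)+o(1)\}$. It remains to choose $l_0$, and then $n$, large in terms of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Rounding $n$ up and $K$ down, we may assume that $n,K\in\D$. By~\eqref{eq:decomp}, $H\le2\Lambda+|\sum_lB_l|^{1/2}$. Hence
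\[ \var{H}{p}\le2\var{\Lambda}{p}+\Big(\sum_{2\le l\le n}\var{B_l}{p/2}\Big)^{1/2}. \]
Part (i) follows from Lemmas~\ref{lem:first} and~\ref{lem:second}(i), because $\sum_l\eps(l)<\infty$. If $t-s\le n/K$, then $B_l(s,t)=0$ for $l>n/K$ and $(t-s)|E|\ll n/K$. So (ii) follows from Lemmas~\ref{lem:first} and~\ref{lem:second}(ii).
\end{proof}

\section{Proof of the main result}\label{sec:main}
We prove the iterated WIP in Subsection~\ref{sub:wip}. In Subsections~\ref{sub:euler} and~\ref{sub:limit} we compare the slow variable with a scheme of $K$ steps and find the limit of this scheme. The proof is completed in Subsection~\ref{sub:end}.

We always let $n\to\infty$ first and $K\to\infty$ second. Events hold \emph{with high probability} if their probabilities satisfy $\lim_K\liminf_n\mu_n(\cdot)=1$. We use the following standard fact~\cite[Theorem~3.2]{Bil}. Suppose that $Z_{n,K}\wconv Z_K$ as $n\to\infty$, that $Z_K\wconv Z$ as $K\to\infty$, and that for each $\delta>0$ the distance from $Z'_n$ to $Z_{n,K}$ is at most $\delta$ with high probability. Then $Z'_n\wconv Z$.

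\subsection{The iterated WIP}\label{sub:wip}
Suppose that the maps $T_n$ satisfy the Multiple Correlation Bound with a common summable rate. Let $v_n\colon M\to\R^e$ have $\mu_n$-mean zero, with $\sup_n\|v_n\|_\eta<\infty$. Define $S$ and $\bbS$ from $v_n$ and $T_n$, and put
\begin{gather*}
W_n(t)=n^{-1/2}S_{0,[nt]},\qquad\bbW_n(t)=n^{-1}\bbS_{0,[nt]},\\
E_n=\sum_{k\ge1}\int v_n\otimes v_n\circ T_n^k\,d\mu_n,\qquad\Sigma_n=\int v_n\otimes v_n\,d\mu_n+E_n+E_n^{\mathsf T}.
\end{gather*}
We call $\Sigma_n$ the \emph{Green--Kubo covariance} of $v_n$.

\begin{theorem}[Iterated WIP]\label{thm:wip}
If $\Sigma_n\to\Sigma$ and $E_n\to E$, then $(W_n,\bbW_n)\wconv(W,\bbW)$ in $D([0,1],\R^e\times\R^{e\times e})$. Here $W$ is a Brownian motion with covariance $\Sigma$, and $\bbW(t)=\int_0^tW\otimes dW+tE$ in the It\^o sense.
\end{theorem}

\begin{proof}
After multiplying by a constant and appending zeros, $v_n$ is admissible with $\sigma=3/4$. So Section~\ref{sec:var} applies uniformly in $n$.

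We first show that $W_n\wconv W$. Tightness follows from Theorem~\ref{thm:var}(ii). For the finite-dimensional distributions, let $f\colon[0,1]\to\R^e$ be a step function. We must show that $n^{-1/2}\sum_{k<n}f(k/n)\cdot v_n\circ T_n^k$ converges to a centred normal law with variance $\int_0^1f^{\mathsf T}\Sigma f$. Following Bernstein, divide $[0,n)$ into blocks of length $m\in\D$, where $n^{7/8}\le m<2n^{7/8}$, separated by gaps of length $g=[n^{3/4}]$. Discard the gaps, the incomplete last block, and the blocks on which $f(k/n)$ is not constant. This removes $O(n^{7/8})$ terms, which are negligible by~\eqref{eq:pair}. Let $Y_j$ be the contributions of the $O(n^{1/8})$ remaining blocks. Applying~\eqref{eq:mcb} once for each block gives, for fixed $t\in\R$,
\[ \Big|\E e^{\ii t\sum_jY_j}-\prod_j\E e^{\ii tY_j}\Big|\ll n^{1/8}\rho(g)\,n^{1/2}\ll n^{-1/8}. \]
So we may treat the $Y_j$ as independent. By~\eqref{eq:pair}, $m^{-1}\E[S_{0,m}\otimes S_{0,m}]-\Sigma_n\to0$, so $\sum_j\E Y_j^2\to\int_0^1f^{\mathsf T}\Sigma f$. By Lemma~\ref{lem:ui}(i), the variables $m^{-1}|S_{0,m}|^2$ are uniformly integrable. As $m/n\to0$, Lindeberg's condition holds. Thus $W_n\wconv W$.

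Let $n'$ be the least element of $\D$ with $n'\ge n$. It suffices to prove the theorem along subsequences on which $n'/n$ converges. Fix $K\in\D$, and put $m=n'/K$ and $t_j=jm/n$. If $jm\le k<(j+1)m$, then
\[ \bbS_{0,k}=\sum_{i\le j}S_{0,im}\otimes S_{im,\min\{(i+1)m,k\}}+\sum_{l\in\D,\ 2\le l\le m}B_l(0,jm)+\bbS_{jm,k}. \]
By Lemma~\ref{lem:second}(ii) and Theorem~\ref{thm:var}(ii), for each $\delta>0$ the process $\bbW_n(t)$ is therefore, with high probability, uniformly within $\delta$ of
\[ \sum_{j:\,t_j\le t}W_n(t_j)\otimes\big(W_n(\min\{t_{j+1},t\})-W_n(t_j)\big)+tE. \]
As $n\to\infty$, this converges jointly with $W_n$ to the corresponding expression for $W$, with mesh at most $2/K$. As $K\to\infty$, the latter converges to $\bbW$ uniformly in probability.
\end{proof}

\subsection{Approximation by a scheme with $K$ steps}\label{sub:euler}
Assume the hypotheses of Theorem~\ref{thm:family}. We treat Theorem~\ref{thm:single} at the same time, as the case of a constant family. Its weaker assumption on $a$ matters only in Lemma~\ref{lem:limit}.

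The $x$-derivatives of $b_\infty$ up to order two are mean zero observables with bounded H\"older norms. So by~\eqref{eq:pair}, $\tilde a$ is bounded and Lipschitz, and $\Sigma$ has bounded continuous derivatives up to order two. A nonnegative definite matrix function with this property has a Lipschitz square root~\cite[Theorem~5.2.3]{SV}. Hence~\eqref{eq:sde} is well posed.

\emph{We may assume that $a_n$ and $b_n$ vanish for $x$ outside a fixed ball $\mathcal B$.} Indeed, multiply them by a smooth compactly supported function of $x$ equal to $1$ for $|x|\le R$. This preserves the hypotheses. The resulting processes $X_n^R$ and $X^R$ agree with $X_n$ and $X$ until they leave $\{|x|<R\}$. If $X^R_n\wconv X^R$, then $\limsup_n\mu_n(X_n\ne X_n^R)\le\Pb(\sup_t|X(t)|\ge R)$, which tends to $0$ as $R\to\infty$.

Write $x_k=x_k^{(n)}$ and $y_k=T_n^ky_0$. For integers $0\le s\le t\le n$, define random vector fields
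\begin{align*}
V_{s,t}&=n^{-1/2}\sum_{s\le k<t}b_n(\cdot,y_k),\\
U_{s,t}&=n^{-1}\sum_{s\le k<t}a_n(\cdot,y_k)+n^{-1}\sum_{s\le k<k'<t}Db_n(\cdot,y_{k'})\,b_n(\cdot,y_k).
\end{align*}
For $s\le u\le t$ they satisfy
\begin{equation}\label{eq:chen}
V_{s,t}=V_{s,u}+V_{u,t},\qquad U_{s,t}=U_{s,u}+U_{u,t}+(DV_{u,t})V_{s,u}.
\end{equation}
Choose $\tau\in(0,\frac12)$ and $\sigma\in(0,1)$ with $\alpha-1-2\tau\ge\sigma d$, and with $\sigma>\frac12$ in case (M). This is where we use $\alpha>1+d/2$. Fix $p\in(2,2+\tau)$ and let $\theta=(2+\tau)/p>1$. Put
\[ \Gamma(s,t)=\|V_{s,t}\|_{C^{1+\tau}}+\|U_{s,t}\|_{C^\tau}^{1/2},\qquad\omega(s,t)=\sup\sum_j\Gamma(s_j,t_j)^p, \]
the supremum being over families of disjoint subintervals of $[s,t)$. Then $\omega(s,u)+\omega(u,t)\le\omega(s,t)$. For $K\in\N$, let $k_j=[jn/K]$.

\begin{lemma}\label{lem:control}
We have $\sup_n\E\Gamma(k_j,k_{j+1})<\infty$. Moreover, there is $c_0>0$ such that $\sum_{j<K}\omega(k_j,k_{j+1})\le K^{-c_0}$ with high probability.
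\end{lemma}

\begin{proof}
We use Daubechies wavelets~\cite{Dau}. These give an orthonormal basis of $L^2(\R^d)$ consisting of functions $2^{jd/2}\psi(2^jx-k)$ with $j\ge0$ and $k\in\Z^d$. Here $\psi$ runs over finitely many compactly supported $C^2$ functions, and those used when $j\ge1$ are orthogonal to all polynomials of degree at most $\alpha$. By Taylor's theorem, the coefficient of $\psi(2^jx-k)$ in the expansion of a function $f$ is $O(2^{-j\alpha}\|f\|_{C^\alpha})$.

For each $j$, only $O(2^{jd})$ of these functions have support meeting $\mathcal B$. Multiply each such $\psi(2^jx-k)$ by $2^{-j(1+2\tau)}$ and by each coordinate vector of $\R^d$. List the resulting vector fields as $h_1,h_2,\dots$ in order of increasing $j$. For each $j$ the supports have bounded overlap, so
\begin{gather*}
\sum_i\big(|h_i(x)|+|Dh_i(x)|\big)\ll1,\\
\sum_i\big(|h_i(x)-h_i(x')|+|Dh_i(x)-Dh_i(x')|\big)\ll|x-x'|^\tau.
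\end{gather*}
We have $b_n(x,y)=\sum_ih_i(x)v_n^i(y)$. The coefficients $v_n^i$ have mean zero. If $h_i$ belongs to generation $j$, then $i\ll2^{jd}$, so $\|v^i_n\|_\eta\ll2^{-j(\alpha-1-2\tau)}\ll i^{-\sigma}$. Thus the series converges in $C^1$, and a fixed multiple of $v_n$ is admissible. With $S$ and $\bbS$ formed from $v_n$, we have $V_{s,t}=n^{-1/2}\sum_iS^i_{s,t}h_i$, and the second term of $U_{s,t}$ is $n^{-1}\sum_{i,i'}\bbS_{s,t}^{ii'}(Dh_{i'})h_i$. It follows that
\[ \Gamma(s,t)\ll n^{-1/2}\big\{H(s,t)+(t-s)^{1/2}\big\}. \]
Fix $p'\in(2,p)$. By Theorem~\ref{thm:var}, $\E\var{\Gamma}{p'}\ll1$, which gives the first assertion. Also $\E\max_{t-s\le2n/K}\Gamma(s,t)\ll K^{-c}$ for $K\ge4$ and large $n$. For $n\ge K$,
\[ \sum_{j<K}\omega(k_j,k_{j+1})\le\var{\Gamma}{p'}^{p'}\max_{t-s\le2n/K}\Gamma(s,t)^{p-p'}. \]
The second assertion follows by applying Markov's inequality to $\var{\Gamma}{p'}$ and to the maximum.
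\end{proof}

Let $R_{s,t}=x_t-x_s-V_{s,t}(x_s)-U_{s,t}(x_s)$. The following deterministic estimate is proved by the method of~\cite{Dav}.

\begin{lemma}\label{lem:davie}
There are $C_0,\omega_0>0$, depending only on $d$, $p$ and $\tau$, such that if $\omega(s,t)\le\omega_0$, then $|R_{s,t}|\le C_0\omega(s,t)^\theta$ and $|x_t-x_s|\le3\omega(s,t)^{1/p}$.
\end{lemma}

\begin{proof}
Suppose that $s\le u\le t$, $\omega(s,t)\le w\le1$ and $|R_{s,u}|\le w^{2/p}$. Then $|x_u-x_s|\le3w^{1/p}$ and $|x_u-x_s-V_{s,u}(x_s)|\le2w^{2/p}$. By~\eqref{eq:chen},
\begin{align*}
R_{s,t}-R_{s,u}-R_{u,t}&=V_{u,t}(x_u)-V_{u,t}(x_s)-DV_{u,t}(x_s)(x_u-x_s)\\
&\quad+DV_{u,t}(x_s)\big(x_u-x_s-V_{s,u}(x_s)\big)+U_{u,t}(x_u)-U_{u,t}(x_s).
\end{align*}
So there is $C_1$, depending only on $d$, such that
\begin{equation}\label{eq:deltaR}
|R_{s,t}-R_{s,u}-R_{u,t}|\le C_1w^\theta.
\end{equation}
Put $C_0=2C_1/(1-2^{1-\theta})$, and choose $\omega_0\le1$ with $C_0\omega_0^{\tau/p}\le1$. Then $C_0w^\theta\le w^{2/p}$ for $w\le\omega_0$, so it suffices to prove the bound on $R_{s,t}$.

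We use induction on $t-s$. If $t-s\le1$, then $R_{s,t}=0$. Otherwise let $w=\omega(s,t)$, and take the largest $u\in[s,t)$ with $\omega(s,u)\le w/2$. By superadditivity, $\omega(u+1,t)\le w/2$. The inductive hypothesis applies to $R_{s,u}$ and $R_{u+1,t}$, and $R_{u,u+1}=0$. Applying~\eqref{eq:deltaR} to the triples $(s,u,t)$ and $(u,u+1,t)$ gives
\[ |R_{s,t}|\le2C_0(w/2)^\theta+2C_1w^\theta=C_0w^\theta.\qedhere \]
\end{proof}

\subsection{The limiting scheme}\label{sub:limit}
Let $\mathcal F$ be the space of continuous maps $\R^d\to\R^d$ that equal the identity outside $\mathcal B$, with the uniform metric. Composition is continuous on $\mathcal F$. Define random elements of $\mathcal F$ by
\[ F^n_j=\id+V_{k_j,k_{j+1}}+U_{k_j,k_{j+1}},\qquad0\le j<K. \]

\begin{lemma}\label{lem:limit}
For fixed $K$, $(F_j^n)_{j<K}$ converges in law in $\mathcal F^K$ to an i.i.d.\ sequence $(F_j)_{j<K}$. The vectors $N_j(x)=F_j(x)-x-K^{-1}\tilde a(x)$ have mean zero and covariance $K^{-1}\Sigma(x)+O(K^{-3/2})$. For each $r\ge2$, uniformly in $K$, $x$ and $x'$,
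\begin{equation}\label{eq:Nmom}
\|N_j(x)\|_{L^r}\ll K^{-1/2},\qquad\|N_j(x)-N_j(x')\|_{L^r}\ll K^{-1/2}|x-x'|.
\end{equation}
\end{lemma}

\begin{proof}
Tightness follows from Lemma~\ref{lem:control} and the Arzel\`a--Ascoli theorem. We identify the joint limit of the values $F_j^n(x)$ for $x$ in a finite set $\mathcal X$.

First, $n^{-1}\sum_{k_j\le k<k_{j+1}}a_n(x,y_k)\to K^{-1}\int a_\infty(x,y)\,d\mu_\infty(y)$ in probability. Under (H1), this follows from~\eqref{eq:pair} and (H3), since a bounded uniformly continuous function is a uniform limit of bounded H\"older functions. In Theorem~\ref{thm:single} it follows from the ergodic theorem. (There $T$ is mixing, by~\eqref{eq:pair} and the density of H\"older functions in $L^2(\mu)$.)

Next let $v_n=(b_n(x,\cdot),Db_n(x,\cdot))_{x\in\mathcal X}$. By (H2), $v_n\to v_\infty$ uniformly; for the derivatives, use difference quotients and the uniform $C^2$ bound. By (H3), \eqref{eq:pair} and dominated convergence, $\Sigma_n\to\Sigma_\infty$ and $E_n\to E_\infty$. Let $(W_x,W'_x)_{x\in\mathcal X}$ be a Brownian motion with the Green--Kubo covariance of $v_\infty$. Here $W_x$ is a vector and $W_x'$ is a matrix. Put $t_j=j/K$. By Theorem~\ref{thm:wip} and~\eqref{eq:chen}, the values $F_j^n(x)$ converge jointly in law to $x+K^{-1}\tilde a(x)+N_j(x)$, where
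\[ N_j(x)=W_x(t_{j+1})-W_x(t_j)+\int_{t_j}^{t_{j+1}}dW'_x(t)\,\big(W_x(t)-W_x(t_j)\big). \]
These are i.i.d.\ in $j$ and have mean zero, and $W_x$ has covariance $\Sigma(x)$. Since $\alpha\ge2$,
\[ \|b_\infty(x,\cdot)-b_\infty(x',\cdot)\|_\eta+\|Db_\infty(x,\cdot)-Db_\infty(x',\cdot)\|_\eta\ll|x-x'|. \]
So by~\eqref{eq:pair}, $(W_x,W_x')$ has covariance $O(1)$ and $(W_x-W_{x'},W_x'-W'_{x'})$ has covariance $O(|x-x'|^2)$. The remaining estimates follow from the Burkholder--Davis--Gundy inequality.
\end{proof}

For $0\le i\le j\le K$, put $\Phi_{i,j}=F_{j-1}\circ\dots\circ F_i$, with $\Phi_{j,j}=\id$. Define $\Phi^n_{i,j}$ in the same way from the maps $F_j^n$.

\begin{lemma}\label{lem:flow}
As $K\to\infty$:
\begin{enumerate}
\item the process $t\mapsto\Phi_{0,[Kt]}(\xi)$ converges in law to the solution $X$ of~\eqref{eq:sde};
\item for each $\delta>0$, with probability tending to $1$,
\[ |\Phi_{i,j}(x)-\Phi_{i,j}(x')|\le K^\delta|x-x'|^{1/\theta}\quad\text{for all }i\le j\text{ and }|x-x'|\le1. \]
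\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $\Phi_{0,j}(\xi)$ is a Markov chain. Uniformly in $x$, its increment from $x$ has mean $K^{-1}\tilde a(x)$, covariance $K^{-1}\Sigma(x)+o(K^{-1})$ and fourth moment $O(K^{-2})$. As $\tilde a$ and $\Sigma$ are continuous and~\eqref{eq:sde} is well posed, (i) is the diffusion approximation theorem for Markov chains~\cite[Theorem~11.2.3]{SV}.

For (ii), fix $i$ and $r\ge2$, and let $\Delta_j=\Phi_{i,j}(x)-\Phi_{i,j}(x')$. The field $N_j$ is independent of $\Phi_{i,j}$. So by~\eqref{eq:Nmom}, $\Delta_{j+1}-\Delta_j$ is the sum of a term of size $O(K^{-1}|\Delta_j|)$ and a martingale difference with $L^r$-norm $O(K^{-1/2}\|\Delta_j\|_{L^r})$. Burkholder's inequality gives
\[ \|\Delta_j\|_{L^r}^2\ll|x-x'|^2+K^{-1}\sum_{i\le h<j}\|\Delta_h\|^2_{L^r}. \]
By Gronwall's inequality, $\|\Delta_j\|_{L^r}\ll|x-x'|$ uniformly in $i$, $j$ and $K$. Take $r$ with $1-d/r>1/\theta$ and $r\delta>2$. By Kolmogorov's continuity criterion, the $(1/\theta)$-H\"older seminorm of $\Phi_{i,j}$ on the closed $1$-neighbourhood of $\mathcal B$ is bounded in $L^r$. It exceeds $K^\delta$ for some $i,j$ with probability $O(K^{2-r\delta})$. Since $\Phi_{i,j}=\id$ outside $\mathcal B$, this proves (ii).
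\end{proof}

\subsection{Proof of Theorems~\ref{thm:single} and~\ref{thm:family}}\label{sub:end}
Let $c_0$ be as in Lemma~\ref{lem:control}. The condition
\[ \max_{i\le j}\sup_{|x-x'|\le1}\Big(|\Phi^n_{i,j}(x)-\Phi^n_{i,j}(x')|-K^{c_0/2}|x-x'|^{1/\theta}\Big)<K^{-2} \]
says that $(F_j^n)_{j<K}$ lies in a certain open subset of $\mathcal F^K$. By Lemmas~\ref{lem:limit} and~\ref{lem:flow}(ii) and the portmanteau theorem, it holds with high probability. Suppose that it holds and that $\sum_j\omega(k_j,k_{j+1})\le K^{-c_0}$. For large $K$, Lemma~\ref{lem:davie} gives
\[ |x_{k_{i+1}}-F^n_i(x_{k_i})|=|R_{k_i,k_{i+1}}|\le C_0\omega(k_i,k_{i+1})^\theta\le1. \]
By telescoping, for all $j\le K$,
\begin{align*}
|x_{k_j}-\Phi^n_{0,j}(\xi)|&\le\sum_{i<j}\big|\Phi^n_{i+1,j}(x_{k_{i+1}})-\Phi^n_{i+1,j}(F_i^n(x_{k_i}))\big|\\
&\ll K^{c_0/2}\sum_{i<K}\omega(k_i,k_{i+1})+K^{-1}\le K^{-c_0/2}+K^{-1}.
\end{align*}
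Also $|x_k-x_{k_j}|\le3K^{-c_0/p}$ for $k_j\le k\le k_{j+1}$, again by Lemma~\ref{lem:davie}. So with high probability,
\[ \sup_{t\in[0,1]}\big|X_n(t)-\Phi^n_{0,[Kt]}(\xi)\big|\ll K^{-c_0/p}+K^{-1}. \]
By Lemma~\ref{lem:limit}, the process $\Phi^n_{0,[Kt]}(\xi)$ converges in law to $\Phi_{0,[Kt]}(\xi)$ as $n\to\infty$. By Lemma~\ref{lem:flow}(i), the latter converges to $X$ as $K\to\infty$. Hence $X_n\wconv X$.\qed

\section{Examples}\label{sec:ex}
\subsection{Nonsummable rates}
\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $r(k)=\frac14\min\{\rho(4k),1/k\}$. This sequence is positive, nonincreasing and tends to $0$. Cauchy's condensation test shows that $\sum_kr(k)=\infty$.

Independently declare each interval $I\subset\Z$ of length $l\ge1$ to be \emph{open} with probability $\pi_l=(r(l)-r(l+1))/l$, and give each interval an independent fair sign. The expected number of open intervals of length at least $l$ containing a given integer is $r(l)$. Call the longest open interval containing $k$ the \emph{owner} of $k$, taking the leftmost in case of a tie. Let $Y_k$ be the sign of the owner, or $0$ if there is no owner.

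Let $T$ be the shift on $M=\{-1,0,1\}^\Z$ and let $\mu$ be the law of $Y=(Y_k)$. This measure is a factor of an i.i.d.\ process, so it is ergodic. Define an ultrametric, which induces the product topology, by
\[ d_M(y,y')^\eta=r\big(1+\min\{|k|:y_k\ne y'_k\}\big)\qquad(y\ne y'). \]
The observable $v(y)=y_0$ is $\eta$-H\"older and has mean zero.

We check the Functional Correlation Bound. Let $g=k_p-k_{p-1}$, $s=\lceil g/4\rceil$ and $u=k_{p-1}+s-1$, so that $k_p-s+1\ge u+s$. Take a second, independent configuration of open intervals and signs. Exchange the two configurations on all intervals $I$ with $\min I>u$. This produces independent processes $Y^0$ and $Y^1$ with law $\mu$, where $Y^0$ uses the original configuration for $\min I\le u$ and $Y^1$ uses it for $\min I>u$.

We have $Y^0_k=Y_k$ for $k\le u$. We also have $Y^1_k=Y_k$ for all $k\ge u+s$, unless one of the two configurations has an open interval containing both $u$ and $u+s$. That event has probability at most $2r(s)$. Outside it, $d_M(T^{k_i}Y,T^{k_i}Y^0)^\eta\le r(s)$ for $i<p$, and $d_M(T^{k_i}Y,T^{k_i}Y^1)^\eta\le r(s)$ for $i\ge p$. So the two integrals in the Functional Correlation Bound differ by at most
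\[ 4r(s)|G|_\infty+r(s)\sum_i[G]_{\eta,i}. \]
Since $4r(s)\le\rho(g)$, the bound holds with rate $\rho$.

Let $c_I$ be the number of integers owned by $I$. An open interval $I$ of length $l$ has $c_I=l$ unless another open interval of length at least $l$ contains one of its endpoints. Hence $\Pb(c_I=l)\ge\pi_l(1-2r(l))\ge\pi_l/2$, and
\[ \sum_{I:\,\min I=0}\E c_I^2\ge\frac12\sum_{l\ge1}l\big(r(l)-r(l+1)\big)=\frac12\sum_{l\ge1}r(l)=\infty. \]
Applying the ergodic theorem to intervals of length at most $L$, and letting $L\to\infty$, we find that $n^{-1}\sum_{I\subset[0,n)}c_I^2\to\infty$ almost surely. Given the open intervals, $\sum_{0\le k<n}Y_k$ is a linear combination of independent signs, with variance at least $\sum_{I\subset[0,n)}c_I^2$. By the Paley--Zygmund inequality, its modulus is at least half its standard deviation with conditional probability at least $3/16$. Hence $n^{-1/2}\sum_{0\le k<n}Y_k$ is not tight.
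\end{proof}

\begin{remark}
The construction, and the proof of the Functional Correlation Bound, also work for positive summable $\rho$. The correlation $\int v\,v\circ T^k\,d\mu$ is the probability that $0$ and $k$ have the same owner, so it is at least $\frac12\sum_{l\ge2k}(l-k)\pi_l\ge r(2k)/4$. Taking $\rho(k)=k^{-1}(\log(k+1))^{-2}$ gives a system covered by Theorem~\ref{thm:single} whose correlations are not $O(k^{-\gamma})$ for any $\gamma>1$.
\end{remark}

\subsection{Coefficients with too few derivatives}
In this example the fast variable has one coordinate for each small cell of the slow space. At each time one coordinate is biased, and its cell has an increased chance of containing the slow variable. Products of Lipschitz observables barely detect the bias.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $e=d-1$. For $n\ge8$, put $N=n^{\gamma/e}$ and $w=w_n=1/\log n$. The assumption on $\alpha$ gives
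\begin{equation}\label{eq:diverge}
n^{1/2}w^{1+\alpha}N^{-\alpha-2}\to\infty,\qquad n/N^2\to\infty.
\end{equation}

\emph{The fast dynamics.} For $k\in\Z$, let $\zeta_k$ be uniform on the cube $[-1,1]^e$ and let $j_k$ be uniform on the integers in $[n/2,n)$, all independent. Taking integer parts in each coordinate, put
\[ Q_k=\Big\lfloor Nn^{-1/2}\sum_{i=k-j_k}^{k-1}\zeta_i\Big\rfloor\in\Z^e. \]
This takes values in a finite set $\mathcal Q$ and is independent of $\zeta_k$. A sum of $j$ independent uniform variables on $[-1,1]$ has density $O(j^{-1/2})$, so
\begin{equation}\label{eq:spread}
\Pb(Q_k=Q)\ll N^{-e}=n^{-\gamma}\qquad\text{for all }Q.
\end{equation}
Given all the $\zeta_i$ and $j_i$, let $z_k\in(\R/\Z)^{\mathcal Q}$ be independent, with densities $1+\cos2\pi z^{Q_k}$. The process $(\zeta_k,z_k)$ is stationary and $n$-dependent. It takes values in $\mathcal A=[-1,1]^e\times(\R/\Z)^{\mathcal Q}$, which we give the supremum metric $d_{\mathcal A}\le2$. Let $\mu_n$ be its law on $M_n=\mathcal A^\Z$.

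Let $M$ be the disjoint union of the $M_n$ and a point $*$. For $y,y'\in M_n$, put
\[ d_M(y,y')=w_n\sup_kn^{-\gamma|k|}d_{\mathcal A}(y_k,y'_k),\qquad d_M(y,*)=w_n. \]
Points of $M_n$ and $M_{n'}$, $n\ne n'$, are at distance $w_n+w_{n'}$. Then $M$ is compact. Let every $T_n$ be the map that fixes $*$ and acts as the shift on each component. For $n=\infty$ and for $n<8$, let $\mu_n=\delta_*$ and $b_n=0$. Since $w_n\to0$, (H3) holds.

\emph{The Multiple Correlation Bound.} For Lipschitz $u\colon\mathcal A\to\mathbb C$, put
\[ \bar u(\zeta)=\int u(\zeta,z)\,dz,\qquad\hat u(\zeta,Q)=\int u(\zeta,z)\cos2\pi z^Q\,dz. \]
Because we use the supremum metric, $\sum_Q|\partial u/\partial z^Q|\le2\Lip(u)$ for almost every $z$. Integration by parts gives $\sum_Q|\hat u(\zeta,Q)|\le\Lip(u)$. By~\eqref{eq:spread}, it follows that $\E|\hat u(\zeta_k,Q_k)|\ll n^{-\gamma}\Lip(u)$.

Now let $|u_i|\le1$, and let the times $k_i$ be distinct. Given all the $\zeta_k$ and $j_k$, the expectation of $\prod_iu_i(\zeta_{k_i},z_{k_i})$ is
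\[ \prod_i\big(\bar u_i(\zeta_{k_i})+\hat u_i(\zeta_{k_i},Q_{k_i})\big). \]
These factors, and the $\bar u_i$, have modulus at most $1$. The variables $\bar u_i(\zeta_{k_i})$ are independent. Therefore
\begin{equation}\label{eq:almostindep}
\Big|\E\prod_iu_i(\zeta_{k_i},z_{k_i})-\prod_i\E\bar u_i(\zeta_0)\Big|\ll n^{-\gamma}\sum_i\Lip(u_i).
\end{equation}
If $u$ is a Lipschitz function on $M$, then freezing the coordinates $y_k$ with $|k|>s$ changes $u$ on $M_n$ by at most $2n^{-\gamma(s+1)}\Lip(u)$. Let $g=k_p-k_{p-1}$. If $g\le2n$, take $s=0$. Then~\eqref{eq:almostindep} shows that the left-hand side of~\eqref{eq:mcb} is $O(n^{-\gamma}\sum_i\Lip(u_i))$. If $g>2n$, take $s=[g/4]$. Then $n$-dependence shows that it is $O(n^{-\gamma g/4}\sum_i\Lip(u_i))$. In both cases~\eqref{eq:mcb} holds with $\rho(g)=Cg^{-\gamma}$, where $C$ is independent of $n$.

\emph{The slow dynamics.} Write $x=(x',x'')\in\R^e\times\R$. Fix $0\le\phi\in C_c^\infty(\R^e)$ with $\phi=1$ on $[-2,2]^e$. Let $\xi=0$ and $a_n=0$. For $y\in M_n$ with zeroth coordinate $(\zeta,z)$, put
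\[ b_n(x,y)=w\Big(\zeta,\ (w/N)^\alpha\sum_{Q\in\mathcal Q}\phi(Nx'/w-Q)\big\{\cos2\pi z^Q-\tfrac12\Pb(Q_0=Q)\big\}\Big), \]
and put $b_n(x,y)=0$ for $y\notin M_n$. The translates of $\phi$ have bounded overlap. So the $C^\alpha$-norm of $b_n(\cdot,y)$, and its Lipschitz constant as a $C^\alpha$-valued function of $(\zeta,z)$, are $O(w)$. Also $b_n(x,\cdot)$ has $\mu_n$-mean zero. Hence (H2) holds.

The first component of the slow variable satisfies $Nx'_k/w=Nn^{-1/2}\sum_{0\le i<k}\zeta_i$. Let $Z$ be the number of $k\in[n/2,n)$ such that
\[ |j_k-k|\le n/N^2\qquad\text{and}\qquad Nx'_k/w-Q_k\in[-2,2]^e. \]
The first condition has probability comparable to $N^{-2}$. Given $j_k$ satisfying it, the second has probability at least $(2/3)^e$, by Chebyshev's inequality in each coordinate. So $\E Z\ge cn/N^2$. The first conditions are independent for different $k$, so $\E Z^2\ll(n/N^2)^2$. By the Paley--Zygmund inequality, $\Pb(Z\ge cn/N^2)\ge c$ for large $n$, after decreasing $c$.

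Given all the $\zeta_k$ and $j_k$, the variable $x''_n$ is a sum of independent terms with total variance $O(1)$. By~\eqref{eq:spread}, its conditional mean is
\[ n^{-1/2}w^{1+\alpha}N^{-\alpha}\sum_{0\le k<n}\Big(\tfrac12\phi(Nx'_k/w-Q_k)-O(n^{-\gamma})\Big)\ge\tfrac12n^{-1/2}w^{1+\alpha}N^{-\alpha}Z-O(1). \]
By~\eqref{eq:diverge}, this tends to infinity on $\{Z\ge cn/N^2\}$. So $X_n(1)=(x_n',x_n'')$ is not tight.
\end{proof}

\end{document}
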